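\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\cmp}{\bowtie}

\begin{document}

\begin{center}
{\large\bf Topological Connectedness and the Transitivity of Comparability:\\[.4em]
A Short Proof of the Khan--Uyan{\i}k Theorem}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\bf Abstract:} Khan and Uyan{\i}k characterize the spaces with at most $k$ components by the completeness of the continuous, $k$-non-trivial and suitably consistent relations they carry. This note gives a shorter proof of their theorem, for every $k$ and with its hypotheses unchanged. The argument by which Schmeidler shows that strict preference is negatively transitive applies word for word to incomparability. It follows that comparability is transitive whenever one of the two comparisons stays within a component, and completeness is then obtained by chaining comparisons. The same argument yields transitivity when $k\leq 2$.

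\medskip
\noindent{\it Journal of Economic Literature} Classification Numbers: C00, D01

\smallskip
\noindent{\it Running Title:} Connectedness and Comparability

\bigskip
\begin{quote}\small
\dots\ it is an error to believe that rigor in the proof is the enemy of simplicity.\hfill \citet{hi02}
\end{quote}

\section{Introduction}

Continuity of preferences looks like a technical convenience, but on a connected choice set it constrains behavior. Three classical theorems say how. For a continuous relation on such a set,
\begin{enumerate}[itemsep=1pt]
\item \citet{ei41} derives transitivity from completeness and anti-symmetry,
\item \citet{so65} derives it from completeness and semi-transitivity, and
\item \citet{sc71} derives completeness from transitivity and non-triviality.
\end{enumerate}
\citet{ku18}, henceforth KU, unify these results, extend them to spaces with $k$ components, and supply a converse. Their Theorem 1 characterizes $k$-connectedness through completeness, and their Theorem 2 adds transitivity when $k\leq 2$.\footnote{All references to numbered items in KU, and all comparisons with their proofs, are to the arXiv version dated October 25, 2018.}

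The substance of these theorems is the proof of completeness, and KU model it on Schmeidler's. One first shows that a certain union of strict sections is clopen (closed and open). One then takes two incomparable alternatives, uses the first step to find a strict upper or lower bound common to both, and shows by a second computation that the set of such bounds is clopen. With several components the bound must also be found in the right component, and this calls for further case analysis. The later treatment of the connected case in \citet{ku20} has the same two stages.\footnote{See Claims 1 and 2 of that paper, which works with pairs of relations and a parametric form of continuity. In related work, \citet{gw20} recast Schmeidler's theorem in terms of the topology generated by the preorder and extend it to pairs of relations, and \citet{gr20} relate maximal sets of mutually comparable alternatives to the components of a compact space.}

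The point of this note is that the first stage suffices, provided it is applied to incomparability as well as to strict preference. On a connected space it then delivers two facts:
\begin{enumerate}[(i),itemsep=1pt]
\item if $a\prec b$, every alternative is comparable with $a$ or with $b$;
\item if $x$ and $y$ are incomparable, every alternative is incomparable with $x$ or with $y$.
\end{enumerate}
The second fact says that comparability is transitive. By the first, any two alternatives are linked by a chain of comparisons through $a$ and $b$. Hence they are comparable. Passing to several components costs one more link in the chain.

Section 2 fixes the vocabulary. Section 3 states the results and compares the argument with its antecedents, and Section 4 concludes. Section 5 contains the proofs, which use nothing beyond the elementary properties of components.

\section{Notational and Conceptual Preliminaries}

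For a relation $S\subset X\times X$, write $xSy$ for $(x,y)\in S$, and let $S^{-1}$ be the transpose of $S$. The {\it sections} of $S$ at $x$ are $S(x)=\{y\mid xSy\}$ and $S^{-1}(x)=\{y\mid ySx\}$. A relation $R$ gives rise to {\it indifference}, {\it strict preference} and {\it incomparability}:
\[
I=R\cap R^{-1},\qquad P=R\setminus R^{-1},\qquad N=(X\times X)\setminus(R\cup R^{-1}).
\]
The four relations $I,P,P^{-1},N$ are disjoint and cover $X\times X$, and $I$ and $N$ are symmetric. Call $x$ and $y$ {\it comparable}, and write $x\cmp y$, if $(x,y)\notin N$.

The relation $R$ is {\it complete} if $N=\emptyset$; this includes reflexivity, which is never assumed. It is {\it anti-symmetric} if $xIy$ implies $x=y$, and {\it semi-transitive} if each of $xIyPz$ and $xPyIz$ implies $xPz$. When $X$ is a topological space, $R$ is {\it continuous} if the sections of $R$ are closed and those of $P$ are open. In that case, for every $x$,
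\begin{equation}\label{eq:open}
P(x),\ P^{-1}(x),\ N(x)\ \text{ are disjoint open sets whose union is } X\setminus I(x).
\end{equation}

A set is {\it connected} if it is not the union of two disjoint, non-empty, relatively open subsets; in particular, the empty set is connected. The {\it components} of $X$ are its maximal non-empty connected subsets. They partition $X$, and a clopen set contains every component that it meets. The space is {\it $k$-connected} if it has at most $k$ components. List the components as $\{C_l\}_{l\in L}$, with a fixed but arbitrary linear order on $L$. The next two definitions are those of KU.

\begin{definition}
$R$ is componentwise non-trivial if every component contains points $a,b$ with $aPb$, and for any two distinct components $C,D$ there are $c\in C$ and $d\in D$ with $c\cmp d$.
\end{definition}

\begin{definition}\label{df:k}
$R$ is $k$-non-trivial if there are indices $m_1<\dots<m_k$ and $n_1<\dots<n_k$ in $L$ such that
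\begin{enumerate}[\normalfont(i),itemsep=0pt]
\item $C_{m_i}\times C_{n_i}$ meets $P\cup P^{-1}$ for every $i$, and
\item $(C_{m_i}\times C_{n_j})\cup(C_{m_j}\times C_{n_i})$ meets $R\cup R^{-1}$ whenever $i<j$.
\end{enumerate}
\end{definition}

\noindent If $X$ has exactly $k$ components, both lists of indices exhaust $L$, and the two definitions coincide.\footnote{Definition 5 of KU prints $k$ as an upper bound on the indices. Their Example 1 and their proof both use larger indices, and I follow that usage. The forward direction of the theorems is the same under either reading. Under the printed one the backward direction would fail, since no relation on a discrete space of $k+1$ points would be $k$-non-trivial.}

The various consistency hypotheses of KU will matter only through one consequence.

\begin{definition}
$R$ has the substitution property if $xIx'$ implies $R(x)=R(x')$ and $R^{-1}(x)=R^{-1}(x')$.
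\end{definition}

\noindent Equivalently, replacing either member of a pair by an indifferent alternative does not change which of $I,P,P^{-1},N$ contains the pair.

\section{The Theory}

\subsection{The Equivalence Theorems on $k$-Connectedness}

The results to be proved are Theorems 1 and 2 of KU.

\begin{theorem}\label{thm:k}
Let $k\geq1$ be an integer, let $X$ be a topological space with at least $k$ components, and let $\mathcal R$ be the class of continuous, $k$-non-trivial relations on $X$. The following are equivalent.
\begin{enumerate}[\normalfont(a),itemsep=1pt]
\item $X$ is $k$-connected.
\item Every transitive $R\in\mathcal R$ is complete.
\item Every anti-symmetric $R\in\mathcal R$ is complete.
\item Every $R\in\mathcal R$ for which $I$ is transitive and has connected sections is complete.
\item Every semi-transitive $R\in\mathcal R$ for which $I$ is transitive is complete.
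\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:two}
If $k\leq2$, Theorem \ref{thm:k} also holds with ``complete and transitive'' in place of ``complete'' in {\normalfont(c)}, {\normalfont(d)} and {\normalfont(e)}.
\end{theorem}

\subsection{Strict Preference and Incomparability on an Equal Footing}

Statement \eqref{eq:open} does not distinguish $N$ from $P$, and neither does the substitution property. Any argument resting on these two alone therefore serves for both relations.

\begin{proposition}\label{prop:key}
Let $R$ be continuous with the substitution property, and let $S$ be either $P$ or $N$. If $xSy$ and $z$ lies in the component of $x$ or in that of $y$, then $xSz$ or $zSy$.
\end{proposition}

\noindent The forward direction of both theorems is contained in the following consequence, which covers Proposition 1 of KU as well. Its first part allows any number of components.

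\begin{proposition}\label{prop:main}
Let $R$ be continuous with the substitution property.
\begin{enumerate}[\normalfont(i),itemsep=1pt]
\item If $R$ is componentwise non-trivial, it is complete.
\item If $X$ has at most two components, $R$ is transitive.
\end{enumerate}
\end{proposition}

\subsection{A Comparison with the Antecedent Proofs}

The case $S=P$ of Proposition \ref{prop:key} is the first step of \citet{sc71}, in the form given to it in Lemma 1 of KU. What this note adds is the case $S=N$, and its reading as a transitivity property of comparability. I have not seen the theorem proved in this way. Table \ref{tbl} shows the effect on the proof of KU, which is the only one known to me for general $k$.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\hline\\[-2ex]
Step in the proof of completeness & KU & This note\\[.3ex]
\hline\\[-2ex]
A union of sections is clopen & Lemma 1 & Proposition \ref{prop:key}\\
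Any two components contain a strictly ranked pair & Claim 2 & not needed\\
An incomparable pair has a suitably placed common bound & Claim 3 & not needed\\
The sets of common upper and lower bounds are clopen & Claim 4 & not needed\\
Final step & split a component & chain comparisons\\[.3ex]
\hline
\end{tabular}
\caption{Comparison of the Proofs}\label{tbl}
\end{table}

The saving has a simple source. Schmeidler's second clopen set, $P(x)\cap P(y)$ or its mirror image, detects only the points that lie strictly on the same side of $x$ and $y$, and so such a point has to be manufactured. The complement of $N(x)\cup N(y)$ consists of all points comparable with both, whether the comparisons are strict or weak and whichever way they run. The comparisons provided by non-triviality can therefore be used as they stand.

The remaining steps are shortened versions of known ones. The treatment of connected indifference sets in Lemma \ref{lem:sub} below is that of KU's Theorem 5(b), which goes back to \citet[Theorem 4]{so65}. The derivation of transitivity, and the relation used for the backward direction, are also due to KU.

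\section{Concluding Remarks}

The proof separates two roles that the earlier arguments interweave. Continuity and substitution make comparability transitive on each component, with no appeal to non-triviality. Non-triviality then only has to supply the links of a chain. Equality on the real line illustrates the division: it is continuous and has the substitution property, so its comparability relation is transitive, but it has no strict pair and is incomplete.

Moreover, Propositions \ref{prop:key} and \ref{prop:main} use a single fact about the partition into components, namely that a clopen set contains each cell it meets. They therefore remain true if components are replaced throughout by quasi-components, the quasi-component of a point being the intersection of its clopen neighborhoods. For these two results, this answers a question that KU raise in a footnote to their Definition 3.

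\section{Proofs of the Results}

The two propositions come first. A lemma then connects them with the hypotheses of the theorems.

\begin{proof}[\bf Proof of Proposition \ref{prop:key}]
The set $U=S(x)\cup S^{-1}(y)$ is open and contains $x$ and $y$. Since $xSy$, substitution gives $I(x)\subset S^{-1}(y)$ and $I(y)\subset S(x)$. Hence
\[
U=\big[S(x)\cup I(x)\big]\cup\big[S^{-1}(y)\cup I(y)\big].
\]
By \eqref{eq:open}, each bracket has an open complement. So $U$ is clopen, and it contains the components of $x$ and $y$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:main}]
{\bf (i)} For $S=N$, the contrapositive of Proposition \ref{prop:key} reads
\begin{equation}\label{eq:chain}
x\cmp z\cmp y\ \Longrightarrow\ x\cmp y\quad\text{whenever $z$ shares a component with $x$ or with $y$.}
\end{equation}
In particular, the symmetric relation $\cmp$ is transitive on each component $C$. Take $a,b\in C$ with $aPb$. By Proposition \ref{prop:key} for $S=P$, each point of $C$ is comparable with $a$ or with $b$. As $a\cmp b$, any two points of $C$, distinct or not, are comparable.

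Now let $x$ and $y$ lie in distinct components $C$ and $D$, and take $c\in C$ and $d\in D$ with $c\cmp d$. Then $x\cmp c\cmp d\cmp y$. By \eqref{eq:chain} we get first $x\cmp d$ and then $x\cmp y$.

\smallskip
\noindent{\bf (ii)} Let $xRyRz$. If $xIy$ or $yIz$, substitution gives $xRz$, so suppose $xPyPz$. If $x$ and $y$ share a component, Proposition \ref{prop:key} applied to $yPz$ gives $yPx$ or $xPz$. Otherwise $z$ shares a component with $x$ or $y$, and the proposition applied to $xPy$ gives $xPz$ or $zPy$. Since $P$ is asymmetric, $xPz$ in both cases.
\end{proof}

\begin{lemma}\label{lem:sub}
A continuous relation that satisfies the hypothesis of any one of {\normalfont(b)--(e)} in Theorem \ref{thm:k} has the substitution property.
\end{lemma}

\begin{proof}
Let $xIx'$. Under (b) the sections of $R$ at $x$ and $x'$ agree by transitivity, and under (c) we have $x=x'$. Under (d) and (e), transitivity of $I$ gives $I(x)=I(x')$, and this set contains both $x$ and $x'$. Under (e), semi-transitivity adds $P(x)=P(x')$ and $P^{-1}(x)=P^{-1}(x')$, which suffices because $R=I\cup P$.

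Under (d), fix any $y$. As $I$ is transitive, $I(x)$ either equals $I(y)$ or is disjoint from it. In the latter case, being connected, it lies in just one of the open sets $P(y),P^{-1}(y),N(y)$, by \eqref{eq:open}. Either way, $(y,x)$ and $(y,x')$ belong to the same one of $I,P,P^{-1},N$.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{thm:k} and \ref{thm:two}]
{\bf (a) $\Rightarrow$ (b), (c), (d), (e).} The space has exactly $k$ components, so every $R\in\mathcal R$ is componentwise non-trivial. By Lemma \ref{lem:sub} and Proposition \ref{prop:main}, the relations in (b)--(e) are complete, and they are transitive if $k\leq2$.

\smallskip
\noindent{\bf Each of (b), (c), (d), (e) $\Rightarrow$ (a).} Suppose that $X$ has more than $k$ components. Any partition of $X$ into at most $k$ non-empty clopen cells then has a disconnected cell, which splits into two non-empty clopen sets. Starting from $\{X\}$, we thus reach a partition into $k+1$ such cells. Choose a component inside each cell, and number the cells $Y_0,\dots,Y_k$ so that the chosen components $C_{l_i}\subset Y_i$ satisfy $l_0<\dots<l_k$. Put
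\[
R=\bigcup_{i<j}Y_i\times Y_j .
\]
This relation is transitive, with $P=R$ and $I=\emptyset$, so it satisfies the hypotheses of all of (b)--(e). Its sections are unions of cells, so it is continuous. With $m_i=l_{i-1}$ and $n_i=l_i$ we have $C_{m_i}\times C_{n_j}\subset P$ whenever $1\leq i\leq j\leq k$, so it is $k$-non-trivial. But no two points of $Y_0$, distinct or not, are comparable. Hence (b)--(e) all fail, in the version of either theorem.
\end{proof}

\end{document}
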